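\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarkx}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\title[Euclidean volume growth of mixed radial balls]
{Euclidean Volume Growth of Mixed Radial Balls under Spectral Ricci Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a complete manifold $(M^n,g)$ carries a function $u>0$ with
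\[
 \Ric_g-\alpha\frac{\Delta_gu}{u}g\ge(n-1)\kappa g,\qquad\kappa\ge0.
\]
Hong and Wang bounded the volume of a mixed radial ball by the model volume
when its center is a minimum point of $u$. We prove this bound at every
center, up to a factor $C(n,\alpha)$ and with no assumption on $u$, for
$0<\alpha<\alpha_n$. Here $\alpha_3=3/2$, and
$\alpha_n=4/(n-2+\sqrt{(n-1)(n-2)})$ for $n\ge4$. For $n\ge4$ the bound fails
whenever $\alpha>2/(n-2)$, so the range is asymptotically sharp. We also lower
the exponent in their weighted growth theorem, and show that the new exponent is
optimal in a large range of weights.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $(M^n,g)$ is a connected complete Riemannian manifold of
dimension $n\ge3$, and $u$ is a smooth positive function satisfying
\begin{equation}\label{eq:spectral}
 \Ric_g-\alpha\frac{\Delta_gu}{u}g\ge(n-1)\kappa g,
 \qquad\alpha>0,\quad\kappa\ge0.
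\end{equation}
Conditions of this form go back to the study of stable minimal hypersurfaces
\cite{SY}. For suitable $\alpha$ they imply a sharp bound for the total volume
of a closed manifold \cite{AX}, a splitting theorem \cite{APX}, and gradient
estimates for the Green kernel \cite{CCMMR}. Less is known about volume at a
prescribed scale. Castillon \cite{Cas} proved quadratic area growth for
surfaces. Carron \cite{Car20} asked for an analogue in higher dimensions, and
obtained one for rotationally symmetric metrics and for Cartan--Hadamard
three-manifolds. Volume estimates under stronger assumptions of Kato type, which
provide two-sided bounds for $u$, can be found in \cite{Car19,CMT}.

Hong and Wang \cite{HW} approached the problem through the geodesics of
$h_\alpha=u^{2\alpha}g$. We recall their construction. Given $o\in M$ and a
$g$-unit vector $\theta$ at $o$, parametrize the $h_\alpha$-geodesic
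$\gamma_\theta$ with this initial direction by $g$-arclength $s$. Let
$c_\alpha(\theta)\in(0,\infty]$ be its cut time in this parameter. With
$\rho_p(s,\theta):=\int_0^su^p(\gamma_\theta(t))\,dt$, the \emph{mixed radial
balls} are
\[
 \Omega_R^{\alpha,p}(o)
 :=\{\gamma_\theta(s):0\le s<c_\alpha(\theta),\ \rho_p(s,\theta)<R\},
 \qquad\Omega_R^\alpha(o):=\Omega_R^{\alpha,0}(o).
\]
Denote by $V_\kappa^n(R)$ the volume of a ball of radius $R$ in the simply
connected space form of curvature $\kappa$.

There are two volume estimates in \cite{HW}. By \cite[Theorem~1.1]{HW},
\begin{equation}\label{eq:HW-model}
 \Vol_g(\Omega_R^\alpha(o))\le V_\kappa^n(R)
 \qquad\text{if }u(o)=\min_Mu\text{ and }\alpha\le\tfrac{n-1}{n-2}.
\end{equation}
At other centers that theorem loses a power of the ratio of $u(o)$ to the
infimum of $u$ on the ball. The second estimate concerns \emph{admissible}
triples $(\alpha,p,\sigma)$, namely those with
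\begin{align}
 \bigl((n-1)p+(n-3)\alpha\bigr)^2&<4\alpha\bigl((n-1)-(n-2)\alpha\bigr),
 \label{eq:adm-p}\\
 \bigl((n-1)\sigma-2\alpha\bigr)^2&<4n\alpha\bigl((n-1)-(n-2)\alpha\bigr).
 \label{eq:adm-sigma}
\end{align}
For these, \cite[Theorem~1.2]{HW} states that
\begin{equation}\label{eq:HW-poly}
 \int_{\Omega_R^{\alpha,p}(o)}u^\sigma\,dV_g
 \le C\bigl(1+R^{K(\alpha,p,\sigma)}\bigr).
\end{equation}
The constant depends on $g$, $u$ and $o$, and the explicit exponent $K$ exceeds
$n$ unless $\sigma=np+(n-2)\alpha$. In particular, \eqref{eq:HW-poly} never
gives Euclidean growth for the Riemannian volume of $\Omega_R^\alpha(o)$.

\subsection{Main results}

Put
\[
 \alpha_3:=\frac32,\qquad
 \alpha_n:=\frac4{n-2+\sqrt{(n-1)(n-2)}}\quad(n\ge4).
\]
Our main theorem removes the minimum-point hypothesis from \eqref{eq:HW-model},
at the cost of a universal factor.

\begin{theorem}\label{thm:main}
Let $0<\alpha<\alpha_n$. Then, for every $o\in M$ and every $R>0$,
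\begin{equation}\label{eq:main}
 \Vol_g\bigl(\Omega_R^\alpha(o)\bigr)\le C(n,\alpha)\,V_\kappa^n(R).
\end{equation}
\end{theorem}

When $n=3$, this covers every $\alpha$ for which $(\alpha,0,0)$ is admissible.
When $n\ge4$, the exponent $K(\alpha,0,0)$ that it replaces by $n$ tends to
$n+\sqrt{(n-1)(n-2)}$ as $\alpha\uparrow\alpha_n$.

\begin{remarkx}
The factor cannot be $1$. On $\R^n$ the function $u=(1+|x|^2)^{-1/2}$ is
strictly superharmonic. Hence \eqref{eq:spectral}, with $\kappa=0$, survives a
small compactly supported radial perturbation of the metric that makes the
curvature negative at the origin.
\end{remarkx}

The thresholds familiar from \cite{APX,AX,HW} are $4/(n-1)$ and $(n-1)/(n-2)$.
The second theorem shows that \eqref{eq:main} breaks down before either of them.

\begin{theorem}\label{thm:failure}
Let $n\ge4$ and $\alpha>2/(n-2)$. For every $\Lambda>0$ there are a complete
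metric $g$ on $\R^2\times\mathbb S^{n-2}$, a function $u>0$ satisfying
\eqref{eq:spectral} with $\kappa=0$, a point $o$ and a radius $R$ such that
$\Vol_g(\Omega_R^\alpha(o))>\Lambda R^n$.
\end{theorem}

For $n\ge4$ we have $\alpha_n=4\bigl(\sqrt{1+1/(n-2)}-1\bigr)$, so
\[
 0<\frac2{n-2}-\alpha_n<\frac1{2(n-2)^2}.
\]
The two theorems locate the critical coefficient up to this error. We expect it
to equal $2/(n-2)$ in every dimension, but we have not been able to decide the
interval $\alpha_n\le\alpha\le2/(n-2)$.

The third theorem treats weighted volumes. For $\alpha<4/(n-1)$ consider the
solid ellipse
\begin{equation}\label{eq:ellipse}
 \begin{gathered}
 \cE:=\{(a,b)\in\R^2:P(a,b)\ge0\},\\
 P(a,b):=\alpha b\bigl((n-1)a-1-b\bigr)-(n-1)a(a-1).
 \end{gathered}
\end{equation}
We check in Section~\ref{sec:rays} that, for admissible triples, $1-pb>0$ on
$\cE$ and
\begin{equation}\label{eq:K}
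 K(\alpha,p,\sigma)=\max_\cE\frac{1+(n-1)a-\sigma b}{1-pb}.
\end{equation}
Our exponent is
\begin{equation}\label{eq:Kstar}
 K_*(\alpha,p,\sigma):=\max_\cE\frac{1+(n-1)\min\{a,1\}-\sigma b}{1-pb}.
\end{equation}

\begin{theorem}\label{thm:weighted}
Let $(\alpha,p,\sigma)$ be admissible, with $\alpha<\alpha_n$.
\begin{enumerate}
\item[(i)] If $np<\sigma\le np+(n-2)\alpha$, then for all $o\in M$ and $R>0$,
\[
 \int_{\Omega_R^{\alpha,p}(o)}u^\sigma\,dV_g
 \le C(n,\alpha,p,\sigma)\,u(o)^{\sigma-np}R^n.
\]
\item[(ii)] For every $\eps>0$, estimate \eqref{eq:HW-poly} holds with
$K_*+\eps$ in place of $K$, and with a constant that also depends on $\eps$.
\item[(iii)] If $\sigma\ge np$, or if $\alpha\le1/(n-2)$, then $K_*$ cannot be
replaced in \textup{(ii)} by a smaller number.
\end{enumerate}
\end{theorem}

We shall see that $K_*=n$ on the whole interval
$np\le\sigma\le np+(n-2)\alpha$, and that $K_*=K$ to the right of it.

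\subsection{Application}

For $p=\alpha$ we obtain Euclidean growth of genuine metric balls.

\begin{corollary}\label{cor:conformal}
If $0<\alpha<\frac{4n}{(n-2)(n^2+n+2)}$, then $h_\alpha$ is complete and
\[
 \Vol_{h_\alpha}\bigl(B_R^{h_\alpha}(o)\bigr)\le C(n,\alpha)R^n
 \qquad(o\in M,\ R>0).
\]
\end{corollary}

This is exactly the range in which \eqref{eq:HW-poly} applies to the volume of
$h_\alpha$. It contains the case $n=3$, $\alpha=2/3$, which arises in the stable
Bernstein problem \cite{CMR,HW}. The exponent found for that case in \cite{HW}
is $2+\sqrt2$.

The Riccati inequality along the rays from $o$ allows the growth rate $K$, so
the proof must use the curvature in other directions as well. We do this through
the point capacity
\begin{equation}\label{eq:capacity}
 v(x,L):=\inf\Bigl\{\int_M\bigl(F^2+L^2|\nabla F|^2\bigr)^{k/2}dV_g:
 F\in W^{1,k}(M),\ F(x)=1\Bigr\},
\end{equation}
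which does not involve $u$. If $k>K(\alpha,0,0)$, then $v(o,\cdot)$ controls the
volume of the mixed radial balls about $o$. If also $k<2+4/\alpha$, Bochner's
formula gives a doubling property for $v$ and a Sobolev inequality near $o$.
These let us move from $o$ to a center where $u$ is under control, and radial
comparison from that center yields $v(o,L)\le CL^n$. For $n\ge4$, the two
conditions on $k$ are compatible exactly when $\alpha<\alpha_n$. The idea of
measuring geometry by $W^{1,k}$ functions with $k>n$ also underlies the
$d_p$-distances of Lee, Naber and Neumayer \cite{LNN}.

Section~\ref{sec:rays} collects estimates along a ray.
Sections~\ref{sec:bochner} and~\ref{sec:capacity} establish the capacity bound,
and Section~\ref{sec:growth} deduces the volume estimates. The examples are in
Section~\ref{sec:examples}, and the corollary is proved in
Section~\ref{sec:conformal}.

\section{Uniform estimates along a ray}\label{sec:rays}

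In Sections~\ref{sec:rays}--\ref{sec:growth} we assume $0<\alpha<\alpha_n$. In
particular $\alpha<4/(n-1)$ and $\alpha<n/(n-1)$. Except in the proof of
Theorem~\ref{thm:main}, we use \eqref{eq:spectral} only with $\kappa=0$, so $g$
and $u$ may be multiplied by positive constants. Unless stated otherwise,
$c,C>0$ depend only on $n$, $\alpha$ and the exponents in the statement at hand,
and $\asymp$ means comparability with such constants. We write $|E|=\Vol_g(E)$
and omit $dV_g$ from integrals.

Write $dV_g=J\,ds\,d\theta$ before the cut locus. Fix $\theta$ and a finite
$\ell\le c_\alpha(\theta)$, and put $m:=(\log(u^\alpha J))'$ and
$\beta:=-(\log u)'$ on $(0,\ell)$. The Riccati formula
\cite[Proposition~2.1]{HW} gives, at each point of the ray where
\eqref{eq:spectral} holds,
\begin{equation}\label{eq:riccati}
 \begin{gathered}
 m'\le-Q(m,\beta)-(n-1)\kappa,\\
 Q(m,\beta):=\frac{m^2}{n-1}-\frac{n-3}{n-1}\alpha m\beta
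 +\Bigl(\alpha-\frac{n-2}{n-1}\alpha^2\Bigr)\beta^2.
 \end{gathered}
\end{equation}
The discriminant of $Q$ is $\alpha(\alpha-4/(n-1))<0$. Thus
$Q\ge q(m^2+\beta^2)$ for some $q>0$, and $m'\le-qm^2$ implies
\begin{equation}\label{eq:m-bounds}
 -\frac1{q(\ell-s)}\le m(s)\le\frac1{qs}.
\end{equation}
Set $a:=sJ'/((n-1)J)$ and $b:=s\beta$. Then $sm=(n-1)a-\alpha b$, and
\begin{equation}\label{eq:riccati-P}
 s(sm)'\le sm-Q(sm,b)=P(a,b).
\end{equation}
The last identity shows that $P$ is strictly concave. Note that $P(1/2,0)>0$.

The next lemma makes the raywise arguments of \cite[Section~4]{HW} uniform. The
correction by a multiple of $m$, and the role of \eqref{eq:adm-sigma} near the
end of the ray, are taken from there.

\begin{lemma}\label{lem:ray}
The following hold along the ray.
\begin{enumerate}
\item[(a)] If $s\le\ell/2$, then $u\asymp u(s)$ and $J\asymp J(s)$ on $[s/2,s]$.
\item[(b)] If $\lambda_0+\lambda_1(n-1)a-\lambda_2b\le0$ on $\cE$, then
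$\Phi:=s^{\lambda_0}J^{\lambda_1}u^{\lambda_2}$ satisfies $\Phi(s)\le C\Phi(t)$
for $0<t\le s\le\ell/2$.
\item[(c)] If $\sigma$ satisfies \eqref{eq:adm-sigma}, then
$\int_0^\ell u^\sigma J\,ds\le C\int_0^{\ell/2}u^\sigma J\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:m-bounds}, $|sm|\le1/q$ on $(0,\ell/2]$. Integrating
\eqref{eq:riccati} gives $\int_{s/2}^s(m^2+\beta^2)\le C/s$, and (a) follows.

For (b), concavity of $P$ provides a Lagrange multiplier $\Gamma\ge0$ such that
$\lambda_0+\lambda_1(n-1)a-\lambda_2b+\Gamma P\le0$ on $\R^2$. By
\eqref{eq:riccati-P}, $\log\Phi+\Gamma sm$ is nonincreasing. Since $sm$ is
bounded, this proves (b).

For (c), rescale so that $\ell=1$. On $[1/2,1)$ put $N:=1+2/q-m\ge1$ and
$I:=u^\sigma J$. Since $(\log I)'=m+(\alpha-\sigma)\beta$,
\[
 \Bigl(\frac IN\Bigr)'\le\frac I{N^2}
 \Bigl(-m^2-(\alpha-\sigma)m\beta-Q(m,\beta)+C(|m|+|\beta|)\Bigr).
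\]
Condition \eqref{eq:adm-sigma} says that $m^2+(\alpha-\sigma)m\beta+Q$ is
positive definite. Hence $(I/N)'\le-cI+CI/N$, and Gronwall's inequality gives
$\int_{1/2}^1I\le CI(1/2)$. Now apply (a).
\end{proof}

We record three cases of (b), valid for $0<t\le s\le\ell/2$. First, with
$K_0:=\max_\cE(1+(n-1)a)$,
\begin{equation}\label{eq:J-doubling}
 J(t)\ge c\,(t/s)^{K_0-1}J(s).
\end{equation}
Second, $\cE$ lies on one side of its tangent line at $(1,0)$:
\begin{equation}\label{eq:tangent}
 (n-1)(a-1)\le(n-2)\alpha b\qquad\text{on }\cE.
\end{equation}
Letting $t\downarrow0$ in (b), we obtain
\begin{equation}\label{eq:bishop}
 u(s)^{(n-2)\alpha}J(s)\le Cu(o)^{(n-2)\alpha}s^{n-1}.
\end{equation}
Third, maximizing $P$ in $a$ shows that
$(n-1)(1+\alpha b)^2\ge4\alpha b(1+b)$ on $\cE$. Condition \eqref{eq:adm-p} can
be rewritten as $(n-1)(p+\alpha)^2<4\alpha(p+1)$, so it keeps the line $pb=1$
away from $\cE$. As $(0,0)\in\cE$, we get $1-pb\ge\eps_p>0$ on $\cE$. Then (b)
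and (a) give
\begin{equation}\label{eq:rho}
 su^p(s)\ge c\,(s/t)^{\eps_p}\,tu^p(t),\qquad\rho_p(s)\asymp su^p(s).
\end{equation}

Finally we verify \eqref{eq:K}, which is needed only for comparison with
\cite{HW}. The exponent $K$ defined there is the maximum of
$1+X+(\sigma-p-\alpha)Y/\alpha$ on the ellipse
\[
 X\ge\frac{X^2}{n-1}+\Bigl(\frac p\alpha+\frac{n-3}{n-1}\Bigr)XY
 +\Bigl(\frac1\alpha-\frac{n-2}{n-1}\Bigr)Y^2.
\]
The substitution $(X,Y)=((n-1)a-\alpha b,-\alpha b)/(1-pb)$ turns this into
\eqref{eq:K}. In particular $K_0=K(\alpha,0,0)$.

\section{Bochner estimates for two variational problems}\label{sec:bochner}

\subsection{The integral inequality}

The range of $\alpha$ is dictated by the quadratic form
\[
 \cB(H,Z):=\frac{n-2}{n-1}H^2+HZ+\frac\alpha4Z^2.
\]
It has signature $(1,1)$. Hence $\mathcal C:=\{\cB<0,\ H<0\}$ is a convex cone,
and the associated bilinear form is negative on $\mathcal C\times\mathcal C$. We
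have
\[
 \cB(1-N,N-2)=\frac\alpha4(N-2)^2-\frac{(N-1)(N-n)}{n-1}
 =\max_bP\Bigl(\frac{N-1}{n-1},b\Bigr).
\]
So $K_0$ is the larger root of this concave polynomial in $N$, and $K_0>n$. At
$N=2+4/\alpha>n$ the polynomial is negative exactly when
$4/\alpha>n-2+\sqrt{(n-1)(n-2)}$, which holds for $\alpha<\alpha_n$. We may
therefore fix $k=k(n,\alpha)$ with
\begin{equation}\label{eq:k}
 \max\{4,K_0\}<k<2+4/\alpha.
\end{equation}
The inequalities $\alpha<4/(n-1)$, $\alpha<n/(n-1)$ and $k>K_0$ give,
respectively,
\begin{equation}\label{eq:cone}
 (-1,1),\quad(-1,2),\quad(1-k,k-2)\ \in\ \mathcal C.
\end{equation}

The curvature assumption enters this section only through the following lemma.

\begin{lemma}\label{lem:bochner}
Let $w$ be smooth on an open set, and let $\varphi\ge0$ be Lipschitz with compact
support in that set. Put $W:=|\nabla w|$ and $\psi:=\varphi W$. On $\{\psi>0\}$
define
\[
 \nu:=\nabla w/W,\qquad H:=\dv\nu,\qquad X:=\nabla\log W,\qquad
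 Z:=\nabla\log\psi^2,
\]
and write $X=X_\nu\nu+X^\top$ and $Z=Z_\nu\nu+Z^\top$ for the orthogonal
decompositions. Then
\begin{equation}\label{eq:bochner}
 \alpha\int|\nabla\psi-\psi\nabla\log u|^2
 \le\int_{\{\psi>0\}}\psi^2
 \Bigl[\cB(H,Z_\nu)+\frac\alpha4|Z^\top|^2-\langle Z^\top,X^\top\rangle\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
The field $Y:=\varphi\nabla w$ is Lipschitz with compact support, so the
integrated Bochner identity \cite{Yano} applies:
\[
 \int\Ric(Y,Y)=\int(\dv Y)^2-\operatorname{tr}(\nabla Y\circ\nabla Y).
\]
Both $\nabla Y$ and $\nabla\psi$ vanish almost everywhere on $\{\psi=0\}$.
Elsewhere $Y=\psi\nu$ and $\nabla_\nu\nu=X^\top$. Thus the integrand on the
right equals
\[
 \psi^2\bigl(H^2-|A|^2+HZ_\nu-\langle Z^\top,X^\top\rangle\bigr),
\]
where $A$ is the second fundamental form of the level sets of $w$, and
$|A|^2\ge H^2/(n-1)$. On the other hand, \eqref{eq:spectral} gives
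\[
 \int\Ric(Y,Y)\ge\alpha\int\frac{\Delta u}u\psi^2
 =\alpha\int|\nabla\psi-\psi\nabla\log u|^2-\alpha\int|\nabla\psi|^2.
\]
Since $|\nabla\psi|^2=\psi^2|Z|^2/4$, the lemma follows.
\end{proof}

\subsection{Doubling of the point capacity}

Define $v$ by \eqref{eq:capacity}, with $k$ as in \eqref{eq:k}. Since $k>n$,
functions in $W^{1,k}(M)$ are continuous and $v>0$. By convexity and truncation,
the infimum is attained by a unique $F_{x,L}$, and $0\le F_{x,L}\le1$. Away from
$x$ this function solves a homogeneous quasilinear equation of $k$-Laplace type.
It is positive by the Harnack inequality \cite{Tru}. The equation is therefore
nondegenerate, and $F_{x,L}$ is smooth on $M\setminus\{x\}$
\cite[Chapter~4]{LU}.

By scaling it suffices to study $L=1$. Write $F=F_{x,1}$, $v=v(x,1)$, and
\[
 w:=\log F,\quad W:=|\nabla w|,\quad S:=\sqrt{1+W^2},\quad
 d\mu:=v^{-1}F^{k-1}S^{k-2}\,dV_g.
\]
Then $\int FS^2\,d\mu=1$, and the Euler--Lagrange equation reads
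\begin{equation}\label{eq:EL}
 \int\bigl(\langle\nabla w,\nabla\varphi\rangle+\varphi\bigr)\,d\mu=\varphi(x)
 \qquad(\varphi\in W^{1,k}(M)).
\end{equation}

The key point is that $\mu$ cannot concentrate where $F$ is small.

\begin{proposition}\label{prop:extremal}
The measure $\mu$ has total mass one, and for some $\eps_0(n,\alpha)>0$,
\begin{equation}\label{eq:extremal}
 \int F\,d\mu\ge\eps_0,\qquad\int(1-F)FW^2\log S\,d\mu\le C.
\end{equation}
Moreover, $\psi_\infty:=(1-F)F^{(k-1)/2}S^{(k-4)/2}W$ is the increasing limit of
Lipschitz functions $\psi\ge0$, compactly supported in $M\setminus\{x\}$, with
\begin{equation}\label{eq:psi-energy}
 \int|\nabla\psi|^2+\psi^2|\nabla\log u|^2\le Cv.
\end{equation}
\end{proposition}

\begin{proof}
Testing \eqref{eq:EL} with $\min\{F/\delta,1\}$ and letting $\delta\downarrow0$
gives $\mu(M)\le1$. Let $\xi:M\to[0,1]$ be compactly supported and
$1$-Lipschitz, and set
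\[
 \chi:=(1-\delta-F)_+,\qquad\eta:=\chi\xi^2,\qquad
 \psi:=\eta F^{(k-1)/2}S^{(k-4)/2}W.
\]
Since $|\nabla\eta|^2\le2F^2W^2+8$, we have
$\int(\eta^2+|\nabla\eta|^2)\,d\mu\le C$.

We apply Lemma~\ref{lem:bochner}. Put $\tau:=W^2/S^2$, so that
$\nabla\log S=\tau X$. Put also $e_1:=1+(k-2)\tau$ and $e_2:=2+(k-4)\tau$.
Equation \eqref{eq:EL} and the definition of $\psi$ give
\[
 H=-e_1X_\nu-(k-1)W+W^{-1},\qquad Z=e_2X+(k-1)W\nu+2\nabla\log\eta.
\]
Without the last term of each expression, the bracket in \eqref{eq:bochner}
would be
\begin{equation}\label{eq:principal}
 \begin{split}
 &\cB(-e_1,e_2)X_\nu^2+(k-1)^2\cB(-1,1)W^2\\
 &\qquad+e_2\Bigl(\frac{\alpha e_2}4-1\Bigr)|X^\top|^2-\lambda(\tau)WX_\nu.
 \end{split}
\end{equation}
Here $-\lambda(\tau)$ is $2(k-1)$ times the $\cB$-product of $(-e_1,e_2)$ and
$(-1,1)$. Now
\[
 (-e_1,e_2)=(1-\tau)(-1,2)+\tau(1-k,k-2),\qquad2\le e_2\le k-2<4/\alpha.
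\]
By \eqref{eq:cone}, the first three coefficients in \eqref{eq:principal} are at
most $-c$, and the affine function $\lambda(\tau)$ is positive on $[0,1]$. Put
$\lambda:=\lambda(1)$. Then $|\lambda(\tau)-\lambda|W\le CW/S^2\le C$. Young's
inequality therefore bounds the full bracket by
\[
 -c(|X|^2+W^2)-\lambda WX_\nu+C\bigl(1+W^{-2}+|\nabla\log\eta|^2\bigr).
\]
We integrate against $\psi^2dV_g=v\eta^2\tau\,d\mu$, and use $\tau W^{-2}\le1$
and $\tau W^2\ge S^2-2$. Setting $X=0$ where $W=0$, we get
\begin{equation}\label{eq:master}
 \begin{split}
 &\frac\alpha v\int|\nabla\psi-\psi\nabla\log u|^2
 +c\int\eta^2(\tau|X|^2+S^2)\,d\mu\\
 &\qquad\le C-\lambda\int\eta^2\langle\nabla w,\nabla\log S\rangle\,d\mu.
 \end{split}
\end{equation}

To handle the last term, test \eqref{eq:EL} with $\eta^2\log S$:
\begin{align*}
 -\int\eta^2\langle\nabla w,\nabla\log S\rangle\,d\mu
 &=\int\bigl(\eta^2+\langle\nabla w,\nabla\eta^2\rangle\bigr)\log S\,d\mu\\
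 &\le\int\bigl(5\chi^2\xi^3S-2\chi\xi^4FW^2\bigr)\log S\,d\mu.
\end{align*}
For every $\eps>0$,
\[
 \chi^2\xi^3S\log S\le\chi^2\xi^3S^{3/2}\le\eps\eta^2S^2+C_\eps,
\]
so the first term on the right is absorbed in \eqref{eq:master}. The second has
the favorable sign because $\lambda>0$. Consequently the left side of
\eqref{eq:master} and $\int\chi\xi^4FW^2\log S\,d\mu$ are both at most $C$. The
formula for $Z$ now gives $\int|\nabla\psi|^2\le Cv$, and \eqref{eq:psi-energy}
follows.

Let $\xi\uparrow1$ and $\delta\downarrow0$. We obtain the second inequality in
\eqref{eq:extremal}, and also $\int(1-F)^2S^2\,d\mu\le C$. Together with
$\int FS^2\,d\mu=1$, this gives $\int S^2\,d\mu\le C$. Cutoff functions in
\eqref{eq:EL} now show that $\mu(M)=1$. Hence, for every Lipschitz function
$\Phi$ on $[0,1]$,
\begin{equation}\label{eq:Phi}
 \int\bigl(\Phi'(F)FW^2+\Phi(F)\bigr)\,d\mu=\Phi(1).
\end{equation}
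Take $\Phi(t)=\max\{\log t,-T\}$ and let $T\to\infty$. Then
$\int\log F\,d\mu=-\int W^2\,d\mu\ge-C$, and Jensen's inequality gives the first
inequality in \eqref{eq:extremal}.
\end{proof}

By its definition, $\log v(x,L)$ is a nondecreasing $k$-Lipschitz function of
$\log L$. Suppose it is differentiable at $L=1$. The function
$\int(F^2+L^2|\nabla F|^2)^{k/2}$ touches $v(x,L)$ from above there, so
\begin{equation}\label{eq:derivative}
 \frac{d\log v}{d\log L}\Big|_{L=1}=k\int FW^2\,d\mu=k\int(1-F)\,d\mu
 \le k(1-\eps_0).
\end{equation}
By scaling, the upper bound holds at almost every $L$. Therefore
\begin{equation}\label{eq:doubling}
 v(x,L)\le L^{k(1-\eps_0)}v(x,1)\qquad(x\in M,\ L\ge1).
\end{equation}

Since this exponent is smaller than $k$, we can compare different points.

\begin{lemma}\label{lem:harnack}
If $F_{x,1}(y)\ge\delta>0$, then $v(y,1)\ge c(n,\alpha,\delta)\,v(x,1)$.
\end{lemma}

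\begin{proof}
Let $L\ge1$ and suppose that $F_{y,L}(x)\le1/2$. The function
$\varphi:=(2F_{y,L}-1)_+$ vanishes at $x$ and equals one at $y$. By
\eqref{eq:doubling}, $\int|\nabla\varphi|^k\le2^kL^{-k\eps_0}v(y,1)$. Testing
\eqref{eq:EL} with $F\varphi^k$ gives
\[
 \int(\varphi FS)^k\le k\int(\varphi FS)^{k-1}|\nabla\varphi|,
\]
so $\int(\varphi FS)^k\le k^k\int|\nabla\varphi|^k$. Using $F\varphi/F(y)$ as a
competitor at $y$, we find
\[
 \delta^kv(y,1)\le C\int|\nabla\varphi|^k\le CL^{-k\eps_0}v(y,1).
\]
This is false for a sufficiently large $L=L(n,\alpha,\delta)$. For that $L$ we
thus have $F_{y,L}(x)>1/2$, and so
$v(x,1)\le v(x,L)\le2^kv(y,L)\le(2L)^kv(y,1)$.
\end{proof}

\subsection{Approximation in \texorpdfstring{$W^{1,k}$}{W1k}}

The second use of Lemma~\ref{lem:bochner} passes from the exponent $2$ to the
exponent $k$. It rests on an $L^2$ estimate for the derivative of a nonlinear
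flux, of the kind proved in Euclidean domains by Cianchi and Maz'ya \cite{CM}.

\begin{lemma}\label{lem:smoothing}
Let $f:M\to[0,1]$ be Lipschitz with compact support, and let $L>0$. There is
$G\in W^{1,k}(M)$ with $0\le G\le1$ and
\[
 \int(G-f)^2+L^k|\nabla G|^k\le CL^2\int|\nabla f|^2.
\]
\end{lemma}

\begin{proof}
By scaling and by approximation in $W^{1,2}$, we may assume that $L=1$ and that
$f$ is smooth. In this proof $l:=k/2>2$, $W:=|\nabla G|$ and $S:=\sqrt{1+W^2}$.
Let $G$ minimize
\[
 \int\frac{S^l-1}l+\frac{(G-f)^2}2
\]
among functions in $W^{1,2}(M)$ with gradient in $L^l$. Truncation gives
$0\le G\le1$, and $G$ is smooth by \cite[Chapter~4]{LU}. The field
$Y:=S^{l-2}\nabla G$ satisfies $\dv Y=G-f$. Put $\Psi:=|Y|$. Where $W>0$ we have
$\nabla\log\Psi=eX$, with
\[
 X=\nabla\log W,\qquad e:=1+(l-2)W^2/S^2\in[1,l-1].
\]

Apply Lemma~\ref{lem:bochner} with $w=G$ and $\psi=\eta\Psi$, where $\eta$ is a
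cutoff function. Then
\[
 H=-eX_\nu+(G-f)/\Psi,\qquad Z=2eX+2\nabla\log\eta.
\]
The part of the bracket that is quadratic in $X$ equals
$e^2\cB(-1,2)X_\nu^2+e(\alpha e-2)|X^\top|^2$. It is uniformly negative definite
by \eqref{eq:k} and \eqref{eq:cone}. Therefore
\[
 \int\eta^2|\nabla\Psi|^2\le C\int\eta^2(G-f)^2+\Psi^2|\nabla\eta|^2.
\]
Since $0\le G\le1$ and $|\nabla(\Psi W)|\le2W|\nabla\Psi|$, integration by parts
gives
\begin{align*}
 \int\eta^2\Psi^2W^2&=-\int G\dv(\eta^2\Psi WY)\\
 &\le C\int\eta\Psi W\bigl(\eta|G-f|+\eta|\nabla\Psi|+\Psi|\nabla\eta|\bigr).
\end{align*}
Combining the two estimates, we get
\[
 \int\eta^2\Psi^2W^2\le C\int\eta^2(G-f)^2+\Psi^2|\nabla\eta|^2.
\]
Choose $\eta=\xi^l$, with $0\le\xi\le1$ and $|\nabla\xi|\le\eps$. As
$\Psi^2\asymp W^2+W^{2l-2}$,
\[
 \Psi^2|\nabla\eta|^2\le C\eps^2\bigl(W^2+(\xi W)^{2l-2}\bigr)
 \le C\eps^2\bigl(W^2+\eta^2\Psi^2W^2\bigr).
\]
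Absorb the last term, and let $\xi\to1$ and $\eps\to0$. Since $W\in L^2$, this
yields
\begin{equation}\label{eq:higher}
 \int W^k\le\int\Psi^2W^2\le C\int(G-f)^2.
\end{equation}

Finally, let $I:=\int(G-f)^2+\Psi W$. Since $\Psi^2\le C(\Psi W+\Psi^2W^2)$,
estimate \eqref{eq:higher} gives $\int\Psi^2\le CI$. Testing the equation with
$G-f$, we obtain
\[
 I=\int\langle Y,\nabla f\rangle\le CI^{1/2}\|\nabla f\|_{L^2}.
\]
Thus $I\le C\int|\nabla f|^2$, and \eqref{eq:higher} completes the proof.
\end{proof}

\section{The Euclidean bound for the point capacity}\label{sec:capacity}

This section proves the estimate on which the volume bounds rest.

\begin{theorem}\label{thm:capacity}
For every $x\in M$ and $L>0$, we have $v(x,L)\le CL^n$.
\end{theorem}

The competitor $(1-d_g(x,\cdot)/L)_+$ shows that
$\limsup_{L\to0}L^{-n}v(x,L)\le C$. The function $L^{-n}v(x,L)$ is locally
Lipschitz. It is therefore enough to bound it at the points where its derivative
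exists and is nonnegative. Rescale such a point to $L=1$, keep the notation of
Proposition~\ref{prop:extremal}, and put $\Lambda:=v(x,1)$. By
\eqref{eq:derivative},
\begin{equation}\label{eq:growing}
 \int(1-F)\,d\mu\ge n/k.
\end{equation}
We assume \eqref{eq:growing} for the rest of the section and show that
$\Lambda\le C$.

We first find a region where $F$ is not small and $u$ is nearly constant.

\begin{lemma}\label{lem:cutoff}
There are $\delta=\delta(n,\alpha)>0$ and a compactly supported Lipschitz
function $\zeta:M\to[0,1]$ such that, after $u$ is multiplied by a constant,
\begin{gather*}
 F>\delta\quad\text{and}\quad|\log u|\le2\qquad\text{on }\{\zeta>0\},\\
 |\{\zeta=1\}|>0,\qquad\int|\nabla\zeta|^2\le C|\{\zeta=1\}|.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:Phi} with $\Phi(t)=(1-t)^2/2$, and by \eqref{eq:growing},
\[
 \int(1-F)FW^2\,d\mu=\frac12\int(1-F)^2\,d\mu\ge\frac{n^2}{2k^2}=:4c_0.
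\]
By \eqref{eq:extremal}, there is $S_0=S_0(n,\alpha)$ such that $\{S\le S_0\}$
contributes at least $2c_0$ to the left side. Hence the set
$\{S\le S_0,\ (1-F)FW^2\ge c_0\}$ has $\mu$-measure at least $c_0/S_0^2$, and so
has volume at least $c\Lambda$. On this set $F$, $1-F$ and $W$ are bounded
below, and therefore so is $\psi_\infty$. Thus, for some
$\delta=\delta(n,\alpha)$ and one of the functions $\psi$ in
Proposition~\ref{prop:extremal},
\[
 \widehat\zeta:=\min\bigl\{1,(\delta^{-1}\min\{F,\psi\}-1)_+\bigr\}
\]
satisfies $|\{\widehat\zeta=1\}|\ge c\Lambda$.

On $\{\widehat\zeta>0\}$ we have $F>\delta$, $\psi>\delta$ and
$|\nabla F|^2\le\delta^{2-k}(FS)^k$. So \eqref{eq:psi-energy} gives
\[
 \int_{\{\widehat\zeta>0\}}|\nabla\widehat\zeta|^2+|\nabla\log u|^2\le C\Lambda.
\]
For $i\in\mathbb Z$ let $\zeta_i:=\min\{\widehat\zeta,(2-|\log u-i|)_+\}$. Then
$\sum_i\int|\nabla\zeta_i|^2\le C\Lambda$ and
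$\sum_i|\{\zeta_i=1\}|\ge c\Lambda$. One of the $\zeta_i$ therefore has the
required properties, with $u$ replaced by $e^{-i}u$.
\end{proof}

On this region a weak Sobolev inequality holds for the measure
$\Lambda^{-1}dV_g$.

\begin{lemma}\label{lem:sobolev}
If $f:M\to[0,1]$ is Lipschitz and vanishes outside $\{\zeta>0\}$, then
\[
 \Lambda^{-1}|\{f=1\}|\le CD^{k/(k-2)},\qquad
 D:=\Lambda^{-1}\int|\nabla f|^2+f^2.
\]
\end{lemma}

\begin{proof}
The left side is at most $D$, so we may assume that $D>0$ is small. For $L\le1$,
the function $G$ of Lemma~\ref{lem:smoothing} satisfies
$\int G^k+|\nabla G|^k\le CL^{2-k}\Lambda D$. On $\{\zeta>0\}$ we have
$v(\cdot,1)\ge c\Lambda$ by Lemma~\ref{lem:harnack}, and hence
$G^k\le CL^{2-k}D$ there. Choose $L\asymp D^{1/(k-2)}$ so that $G\le1/2$ on
$\{\zeta>0\}$. Then
$|\{f=1\}|\le4\int(G-f)^2\le CL^2\Lambda D$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
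Put $A:=e^{2\alpha}$. Choose a smooth $\widehat u>0$ that equals $u$ within
$g$-distance $2A+2$ of $\operatorname{supp}\zeta$ and is constant outside a
compact set. The metric $\widehat h:=\widehat u^{2\alpha}g$ is complete. In this
proof, balls and rays refer to $\widehat h$, while volumes, gradients and the
parameter $s$ refer to $g$.

\smallskip\noindent\emph{Choice of a center.}
Let $E:=\{\zeta=1\}$, so that $\int|\nabla\zeta|^2\le C_1|E|$. There is $y\in E$
such that
\begin{equation}\label{eq:vitali}
 \int_{B_r(y)}|\nabla\zeta|^2\le2C_1|E\cap B_{5r}(y)|\qquad(0<r\le1).
\end{equation}
Otherwise Vitali's lemma would give disjoint balls violating \eqref{eq:vitali}
whose fivefold dilates cover $E$, and summing would give $|E|\le|E|/2$. Write
$B_r=B_r(y)$ and
\[
 \mathcal V(r):=|\{\zeta>1/2\}\cap B_r|.
\]
For all $r$ we have $\mathcal V(r)\le|\{F>\delta\}|\le\delta^{-k}\Lambda$.

\smallskip\noindent\emph{A lower bound.}
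We claim that
\begin{equation}\label{eq:lower}
 \mathcal V(r)\ge c\Lambda r^k\qquad(0<r\le1).
\end{equation}
The argument is a De Giorgi form of the iteration of Akutagawa \cite{Aku} and
Carron \cite{Car96}. Set $r_i:=10^{-i}r$, $t_i:=1-2^{-i-1}$ and
$V_i:=\Lambda^{-1}|\{\zeta>t_i\}\cap B_{r_i}|$. Apply Lemma~\ref{lem:sobolev} to
\[
 f:=\min\Bigl\{1,\ \frac{(\zeta-t_i)_+}{t_{i+1}-t_i},\
 \Bigl(2-\frac{d_{\widehat h}(y,\cdot)}{r_{i+1}}\Bigr)_+\Bigr\}.
\]
This function vanishes outside $\{\zeta>t_i\}\cap B_{r_i/5}$, and on that set
$|\nabla d_{\widehat h}|\le A$. Using \eqref{eq:vitali} at the radius $r_i/5$,
we obtain
\[
 V_{i+1}\le\bigl(C100^ir^{-2}V_i\bigr)^\omega,\qquad\omega:=k/(k-2).
\]
Since $\sum_{i\ge0}\omega^{-i}=k/2$, iteration gives
$\omega^{-i}\log V_i\le\log(Cr^{-k}V_0)$. Now $\zeta$ is Lipschitz and
$\zeta(y)=1$, so $B_{r_i}\subset\{\zeta>t_i\}$ for large $i$. Hence
$\log V_i=O(i)$, and letting $i\to\infty$ proves \eqref{eq:lower}.

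\smallskip\noindent\emph{An upper bound.}
Next we show that
\begin{equation}\label{eq:upper}
 \mathcal V(r)\le Cr^n+Cr^2\int_{B_r}|\nabla\zeta|^2\qquad(0<r\le1).
\end{equation}
Let $\gamma$ be a ray from $y$, and let $\gamma(s)\in\{\zeta>1/2\}\cap B_r$ lie
before its cut point. Any subarc of $\gamma([0,s])$ on which $\zeta>0$ has
$g$-length at most $Ar$. There are two cases.

Suppose that $\zeta>0$ on $\gamma([s/2,s])$. Then $s\le2Ar$, so
$\widehat u=u$ near the whole segment, and Section~\ref{sec:rays} applies with
$\ell=s$. We have $u\asymp1$ at the times $0$, $s/2$ and $s$. By
\eqref{eq:m-bounds} and \eqref{eq:bishop}, $J(s)\le CJ(s/2)\le Cs^{n-1}$. Points
of this kind therefore have total volume at most $Cr^n$.

Otherwise $\zeta\circ\gamma$ has a last zero $s_0\in[s/2,s)$, and
$s-s_0\le Ar$. For $t\in[s_0,s]$, inequality \eqref{eq:riccati} holds on the
interval of length $\min\{t,1\}$ that ends at $t$. Thus
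$m(t)\le1/(q\min\{t,1\})$. Since $u\asymp1$ on $[s_0,s]$, it follows that
$J(s)\le CJ(t)$ there. Also
$1/4\le(s-s_0)\int_{s_0}^s|\nabla\zeta|^2\,dt$. Hence
\[
 J(s)\le Cr\int_{(s-Ar)_+}^s|\nabla\zeta|^2J\,dt.
\]
Integrating over these $s$ and over all directions gives the second term in
\eqref{eq:upper}.

\smallskip\noindent\emph{Conclusion.}
By \eqref{eq:vitali} and \eqref{eq:upper},
$\mathcal V(r)\le C+Cr^2\mathcal V(5r)$ for $r\le1$. Iterate this
$\lceil k\rceil$ times, and use $\mathcal V\le C\Lambda$ and \eqref{eq:lower}.
For $r\le5^{-\lceil k\rceil}$ we obtain
\[
 c\Lambda r^k\le\mathcal V(r)\le C+C\Lambda r^{2k}.
\]
A sufficiently small $r=r(n,\alpha)$ gives $\Lambda\le C$.
\end{proof}

\section{Volume growth of mixed radial balls}\label{sec:growth}

We return to the $h_\alpha$-rays from an arbitrary point $o$. Put
$\Theta_s:=\{\theta:c_\alpha(\theta)\ge2s\}$. If $\sigma$ satisfies
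\eqref{eq:adm-sigma}, then Lemma~\ref{lem:ray}(c) and monotone convergence give
\begin{equation}\label{eq:reduction}
 \int_{\Omega_R^{\alpha,p}(o)}u^\sigma
 \le C\int_0^\infty\int_{\{\theta\in\Theta_s:\ \rho_p(s,\theta)<R\}}
 u^\sigma J\,d\theta\,ds.
\end{equation}

The capacity bound controls the area carried by the rays in $\Theta_s$.

\begin{lemma}\label{lem:area}
For every $s>0$, we have $\int_{\Theta_s}J(s,\theta)\,d\theta\le Cs^{n-1}$.
\end{lemma}

\begin{proof}
Let $F\in C_c^\infty(M)$ satisfy $F(o)=1$, and let $\theta\in\Theta_s$. Averaging
$1\le|F(\gamma_\theta(t))|+\int_0^s|\nabla F|$ over $t\in[0,s]$ gives
$s\le\int_0^s(|F|+s|\nabla F|)\,dt$. Since $k>K_0$, \eqref{eq:J-doubling}
implies
\[
 \Bigl(\int_0^sJ^{-1/(k-1)}\,dt\Bigr)^{k-1}\le\frac{Cs^{k-1}}{J(s)}.
\]
By H\"older's inequality, $sJ(s)\le C\int_0^s(|F|+s|\nabla F|)^kJ\,dt$. Integrate
over $\Theta_s$ and take the infimum over $F$. As $C_c^\infty(M)$ is dense in
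$W^{1,k}(M)$, we get $s\int_{\Theta_s}J\,d\theta\le Cv(o,s)$. Now apply
Theorem~\ref{thm:capacity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\sigma=0$, condition \eqref{eq:adm-sigma} reads $\alpha<n/(n-1)$. So
\eqref{eq:reduction} and Lemma~\ref{lem:area} give
$|\Omega_R^\alpha(o)|\le CR^n$. If $\kappa>0$, then
$m'\le-qm^2-(n-1)\kappa$ forces $c_\alpha\le C\kappa^{-1/2}$. In that case
$|\Omega_R^\alpha(o)|\le C\min\{R,\kappa^{-1/2}\}^n\le CV_\kappa^n(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}\textup{(i)} and \textup{(ii)}]
Both statements are invariant under multiplication of $u$ by a constant, so let
$u(o)=1$.

(i) Put $d:=(n-2)\alpha$. If $\sigma=np+d$, then \eqref{eq:bishop} and
\eqref{eq:rho} give $u^\sigma J\le C\rho_p^{n-1}\rho_p'$ on $\Theta_s$, and the
claim follows from \eqref{eq:reduction}.

Suppose that $0<\sigma-np<d$. By \eqref{eq:bishop} and Lemma~\ref{lem:area},
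\[
 \int_{\Theta_s}(1+u^d)J\,d\theta\le Cs^{n-1}.
\]
Split the right side of \eqref{eq:reduction} according to $2^i\le u<2^{i+1}$,
$i\in\mathbb Z$. On the $i$-th piece, \eqref{eq:rho} gives $s\le C2^{-ip}R$.
Hence the total is at most
\[
 CR^n\sum_{i\in\mathbb Z}\frac{2^{i(\sigma-np)}}{1+2^{id}}\le CR^n.
\]

(ii) For $s>1$ and $\theta\in\Theta_s$, define $(\bar a,\bar b)$ by
$J=s^{(n-1)\bar a}$ and $u=s^{-\bar b}$. Fix a small $\delta>0$. Apply
Lemma~\ref{lem:ray}(b), with a fixed small $t$, to the sides of a polygon that
contains $\cE$ and is close to it. It follows that $(\bar a,\bar b)$ is within
$\delta$ of $\cE$ for all $s\ge s_1$, where $s_1$ does not depend on $\theta$.
The range $s\le s_1$ contributes a bounded amount to \eqref{eq:reduction}.

Cover the $\delta$-neighborhood of $\cE$ by finitely many discs of radius
$2\delta$ centered in $\cE$. Consider the pairs $(s,\theta)$ for which
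$(\bar a,\bar b)$ lies in the disc with center $(a,b)$. For fixed $s$, the
pointwise bound on $J$ and Lemma~\ref{lem:area} show that the integral of
$u^\sigma J$ over these $\theta$ is at most
\[
 Cs^{(n-1)\min\{a,1\}-\sigma b+C\delta}.
\]
By \eqref{eq:rho}, the condition $\rho_p<R$ forces $s^{1-pb-C\delta}\le CR$.
Integration in $s$ bounds this part of \eqref{eq:reduction} by a constant times
$1+R^{K_*+C\delta}$. It remains to sum over the discs and to take $\delta$ small.
\end{proof}

\section{Optimality}\label{sec:examples}

Both constructions are warped products that follow power laws with slowly varying
exponents. Collapsed power-law profiles also appear in the spindles of
\cite[Section~3.3]{HW}. Below $\kappa=0$, a dot denotes $d/d\log s$, and
$\mathcal R$ denotes an eigenvalue of $\Ric_g-\alpha(\Delta_gu/u)g$.

\subsection{The growth exponent}

We first justify the values of $K_*$ stated in the introduction. The quotient in
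\eqref{eq:Kstar} equals $n$ at $(1,0)$, and its excess over $n$ has the sign of
\[
 (n-1)(\min\{a,1\}-1)-(\sigma-np)b.
\]
Let $0\le\sigma-np\le(n-2)\alpha$. This expression is then nonpositive on $\cE$:
this is clear for $b\ge0$, and follows from \eqref{eq:tangent} for $b<0$. Hence
$K_*=n$. If instead $\sigma-np\ge(n-2)\alpha$, then \eqref{eq:tangent} shows
that the quotient in \eqref{eq:K} is at most $n$ where $a\ge1$. Hence $K_*=K$.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}\textup{(iii)}]
We first check that the maximum in \eqref{eq:Kstar} is attained at a point with
$a\le1$. Let $(a,b)\in\cE$ with $a>1$. Then $b>0$ by \eqref{eq:tangent}. If
$\sigma\ge np$, the quotient at $(a,b)$ is at most its value $n$ at $(1,0)$. If
$\alpha\le1/(n-2)$, the tangent line of $\cE$ at $(1,n-2)$ gives
\[
 (n-2)\alpha\bigl(b-(n-2)\bigr)\le(n-1)\bigl((n-2)\alpha-1\bigr)(a-1)\le0.
\]
Then $(1,b)\in\cE$, and the quotient has the same value there.

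By continuity, it now suffices to realize the quotient at any point $(a_*,b_*)$
with $a_*<1$ and $P(a_*,b_*)>0$. On $\R^n$ let
$g=ds^2+f(s)^2g_{\mathbb S^{n-1}}$ and $u=u(s)$, and put $a=sf'/f$ and
$b=-su'/u$. The radial and tangential eigenvalues satisfy
\[
 s^2\mathcal R_s=P(a,b)-(n-1)\dot a+\alpha\dot b,\qquad
 s^2\mathcal R_{\mathrm{tan}}=(n-2)s^2/f^2+O(1),
\]
provided $a,b,\dot a,\dot b$ are bounded.

Begin with $u=1$ and the concave function $f=s(1+s^2)^{-1/4}$, so that
$\Ric_g\ge0$. As $s\to\infty$ we have $f/s\to0$, $(a,b)\to(1/2,0)$ and
$(\dot a,\dot b)\to0$. Beyond a large radius, redefine $(a,b)$ so that it settles
at $(1/2,0)$, moves slowly along a segment to $(a_*,b_*)$, and stays there.
Recover $f$ and $u$ by integration. Since $P>0$ on the segment,
$\mathcal R_s>0$. Since $a<1$, the ratio $f/s$ remains small and
$\mathcal R_{\mathrm{tan}}>0$.

The rays from the origin are minimizing for all time. For large $s$, the radius
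$\rho_p$ is comparable to $s^{1-pb_*}$, and $u^\sigma J$ is a multiple of
$s^{(n-1)a_*-\sigma b_*}$. Thus the weighted volume of $\Omega_R^{\alpha,p}$
grows with exponent at least $(1+(n-1)a_*-\sigma b_*)/(1-pb_*)$.
\end{proof}

\subsection{The range of \texorpdfstring{$\alpha$}{alpha}}

In the next example a collapsed sphere expands slightly faster than $s^2$. The
resulting volume growth lets $u$ compensate for a circle that expands faster
than $s$.

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
On $\R^2\times\mathbb S^{n-2}$ consider
\[
 g=ds^2+f(s)^2d\vartheta^2+\eps^2\varphi(s)^2g_{\mathbb S^{n-2}},\qquad u=u(s).
\]
Put $a_1:=sf'/f$, $a_2:=s\varphi'/\varphi$, $b:=-su'/u$ and
$D:=a_1+(n-2)a_2-1$. Then
$U:=-\alpha s^2\Delta u/u=\alpha(\dot b+b(D-b))$, and the three eigenvalues are
given by
\begin{align*}
 s^2\mathcal R_s&=U-\dot a_1-(n-2)\dot a_2-a_1(a_1-1)-(n-2)a_2(a_2-1),\\
 s^2\mathcal R_\vartheta&=U-\dot a_1-a_1D,\\
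 s^2\mathcal R_{\mathbb S}&=U-\dot a_2-a_2D+(n-3)s^2/(\eps\varphi)^2.
\end{align*}
The first two do not involve $\eps$. Call a constant triple $(a_1,a_2,b)$
\emph{strict} if it makes both of them positive.

The triples $(0,1,b)$ with $1/2\le b\le(n-3)/2$ are strict. For the triple
$(\tau,1+\tau,D/2)$, where $D=(n-1)\tau+n-3$, both expressions equal
$D(\alpha D/4-\tau)$. The affine function $\alpha D/4-\tau$ is positive at
$\tau=0$. At $\tau=1$ it equals $\alpha(n-2)/2-1>0$. Hence, for some $\tau_1>1$,
a path of strict triples joins
\[
 z_0:=(0,1,1/2)\qquad\text{to}\qquad z_1:=(\tau_1,1+\tau_1,D/2).
\]

Near $s=0$ we use the Riemannian Schwarzschild profile
\[
 \varphi''=\tfrac{n-3}2\varphi^{2-n},\quad\varphi(0)=1,\quad\varphi'(0)=0,\qquad
 f=\tfrac2{n-3}\varphi',\qquad u=\varphi^{-1/2}.
\]
Here $(\varphi')^2=1-\varphi^{3-n}$ and $f'=\varphi^{2-n}$. The metric is smooth
at $s=0$, its Ricci curvature vanishes in the $s$- and $\vartheta$-directions,
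and
\[
 \frac{\Delta u}u=-\frac{\varphi''}\varphi
 -\frac12\Bigl(n-\frac72\Bigr)\frac{(\varphi')^2}{\varphi^2}<0.
\]
As $s\to\infty$, the triple $(a_1,a_2,b)$ tends to $z_0$ and its dotted
derivative tends to zero.

Beyond a large radius, redefine the triple as follows. It settles at $z_0$ and
moves slowly along the path to $z_1$. It stays at $z_1$ while $\log s$ increases
by $T$, then returns slowly to $z_0$ and remains there. The transitions are
chosen independently of $T$, and so slowly that $\mathcal R_s$ and
$\mathcal R_\vartheta$ are positive everywhere. In the rest of the proof,
constants are independent of $T$ and of the number $\delta$ below.

We have $\varphi\le Ce^{\tau_1T}(1+s)$. Set $\eps:=\delta e^{-\tau_1T}$. Then
\[
 \mathcal R_{\mathbb S}\ge(c\delta^{-2}-C)(1+s)^{-2}>0
\]
for small $\delta$. So $g$ is complete and satisfies \eqref{eq:spectral}. Let $R$
be the radius at which the stay at $z_1$ ends. For $T\ge2$, we have
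$\eps\varphi\asymp\delta R$ and $f\asymp e^{(\tau_1-1)T}R$ on $[R/4,R]$.
Therefore
\begin{equation}\label{eq:shell}
 |\{R/4<s<R/2\}|\ge c\,\delta^{n-2}e^{(\tau_1-1)T}R^n.
\end{equation}

Take $o\in\{s=0\}$ and put $r(s):=\int_0^su^\alpha$. Note that $u$ is decreasing.
A point $x$ of the shell in \eqref{eq:shell} is reached from $o$ by a radial
curve followed by an arc in the sphere factor. Thus, for small $\delta$,
\[
 d_{h_\alpha}(o,x)\le r(s(x))+C\delta Ru(R)^\alpha<r(R).
\]
So a minimizing $h_\alpha$-geodesic from $o$ to $x$ exists and stays in
$\{s<R\}$. Parametrize it by $g$-arclength $t\in[0,\ell]$. Then
\begin{align*}
 \ell-s(x)=\int_0^\ell\Bigl(1-\frac{ds}{dt}\Bigr)dt
 &\le u(R)^{-\alpha}\int_0^\ell u^\alpha\Bigl(1-\frac{ds}{dt}\Bigr)dt\\
 &=u(R)^{-\alpha}\bigl(d_{h_\alpha}(o,x)-r(s(x))\bigr)\le C\delta R.
\end{align*}
Fix $\delta$ so small that this gives $\ell<R$. Then $\Omega_R^\alpha(o)$
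contains the shell, apart from a null set of cut points. Letting $T\to\infty$ in
\eqref{eq:shell} proves the theorem.
\end{proof}

\section{Euclidean growth of conformal metric balls}\label{sec:conformal}

\begin{proof}[Proof of Corollary~\ref{cor:conformal}]
For $(p,\sigma)=(\alpha,n\alpha)$, condition \eqref{eq:adm-sigma} is exactly the
assumed bound on $\alpha$. That bound implies $\alpha<1/(n-2)$, which is
\eqref{eq:adm-p}. In particular $\alpha<\alpha_n$.

Write $h=h_\alpha$, and suppose that $h$ is incomplete. Let $r_0<\infty$ be the
supremum of the radii of compact closed $h$-balls about $o$. The ball
$B_{r_0}^h(o)$ is not relatively compact, and each of its points is joined to $o$
by a minimizing $h$-geodesic. Since $g$ is complete, the $g$-lengths $\ell$ of
these geodesics are unbounded. But \eqref{eq:rho}, applied with a fixed small
$t$, shows that $\rho_\alpha(\ell/2,\theta)\to\infty$ as $\ell\to\infty$,
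uniformly in $\theta$. This contradicts $\rho_\alpha<r_0$.

Thus $h$ is complete, and the sets $\Omega^{\alpha,\alpha}_R$ agree with the
$h$-balls up to null sets. Admissibility is an open condition, so we may fix
$\sigma$ slightly larger than $n\alpha$ such that
Theorem~\ref{thm:weighted}(i) applies to $(\alpha,\alpha,\sigma)$. Let $y$
minimize $u$ on the closure of $B_R^h(o)$. Since
$B_R^h(o)\subset B_{2R}^h(y)$,
\[
 \Vol_h\bigl(B_R^h(o)\bigr)=\int_{B_R^h(o)}u^{n\alpha}\,dV_g
 \le u(y)^{n\alpha-\sigma}\int_{B_{2R}^h(y)}u^\sigma\,dV_g\le CR^n.\qedhere
\]
\end{proof}

\end{document}
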